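\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\Coa}{\mathsf{ptdCoa}}
\newcommand{\dgCat}{\mathsf{dgCat}}
\newcommand{\grCat}{\mathsf{grCat}}
\newcommand{\rQuiv}{\mathsf{rQuiv}}
\newcommand{\qCat}{\mathsf{qCat}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Ndg}{\mathrm{N}_{\mathrm{dg}}}
\newcommand{\fl}{\mathrm{fl}}
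\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\calclayout

\begin{document}
\begin{abstract}
We extend the Quillen equivalence between dg categories and pointed curved coalgebras from fields to arbitrary commutative rings. For curved $A_\infty$-coalgebras it is an equivalence of model categories, with weak equivalences detected by the cobar construction and with no flatness hypothesis. For coassociative coalgebras it is an equivalence of left semi-model categories. We show that this semi-model structure is a model structure exactly when the ground ring is von Neumann regular, and that over any other ring no model structure making the cobar construction left Quillen has its weak equivalences detected by that functor. Over a Pr\"ufer domain, for instance over the integers, such a model structure does exist on the flat coassociative coalgebras.
\end{abstract}
\title{Categorical Koszul duality over a commutative ring}
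\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The bar and cobar constructions translate the homotopy theory of differential graded (dg) algebras into that of coalgebras. Since the work of Hinich \cite{Hinich} this translation has been expressed as a Quillen equivalence, in which a map of coalgebras is a weak equivalence if its cobar construction is one. For augmented associative algebras the result is due to Lef\`evre-Hasegawa \cite{Lefevre}, and Positselski \cite{Pos11} removed the augmentation by allowing the coalgebras to be curved. Holstein and Lazarev \cite[Theorem A]{HL} passed to many objects and obtained a Quillen equivalence
\[
\Omega:\Coa^*\rightleftarrows\dgCat':\Ba .
\]
Here $\Coa^*$ consists of the pointed curved coalgebras and a formal final object, and $\dgCat'$ consists of the dg categories with nonzero identities and the zero dg category.

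These theorems are proved over a field, as are their monoidal \cite{HL2}, nonconilpotent \cite{BL} and operadic \cite{LG,LGR} extensions. Over a ring one has equivalences of localizations. For free modules over a principal ideal domain there is an equivalence of relative categories \cite{CHL,HL}, and over any commutative ring dg categories and $A_\infty$-categories have the same localization \cite{COS}; see also \cite{Tanaka,Joyce}. There are model structures on dg coalgebras over a ring \cite{HKRS}, but their weak equivalences are tested on underlying complexes. The introduction of \cite{HL} points out that a Quillen equivalence is problematic already over $\mathbb Z$, because the cobar construction of a nonflat coalgebra may have the wrong homotopy type.

In this paper we construct such equivalences over every commutative ring $\kk$. For $2\le n\le\infty$ we define a category $\Coa_n$ of pointed curved coalgebras whose cooperations have arity at most $n$. Thus $\Coa_2$ consists of coassociative coalgebras and $\Coa_\infty$ of $A_\infty$-coalgebras. The unit of a dg category over a ring need not split, and we accordingly do not ask for a splitting on the coalgebra side. This makes the formal final object unnecessary and lets us use the whole category $\dgCat$ of small dg categories. Over a field, $\Coa^*$ is the full subcategory of $\Coa_2$ formed by the cofibrant objects and the final object. Our first main result is the following (Theorem \ref{thm:quillen} below).

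\begin{theoremA}
Let $\kk$ be any commutative ring.
\begin{enumerate}
\item The category $\Coa_\infty$ has a combinatorial model structure whose weak equivalences are the maps $f$ for which $\Omega f$ is a quasi-equivalence, and $\Omega:\Coa_\infty\rightleftarrows\dgCat:\Ba$ is a Quillen equivalence.
\item The category $\Coa_2$ has a combinatorial left semi-model structure in which a map $f$ between cofibrant objects is a weak equivalence if and only if $\Omega f$ is a quasi-equivalence, and $\Omega:\Coa_2\rightleftarrows\dgCat:\Ba$ is a Quillen equivalence.
\end{enumerate}
\end{theoremA}

The usual proofs compare coradical filtrations by spectral sequences, which requires tensor products to be exact. We work instead with the lifting property of a cofibrant replacement. It allows one to build explicit homotopies, one generator at a time, inside the part of the cobar construction spanned by short words (Lemma \ref{lem:derivation}).

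One would like statement (1) to hold for coassociative coalgebras too. This would be the theorem of \cite{HL} with the word `field' deleted. It is false, and we determine exactly when it holds (Theorem \ref{thm:sharp} below). Let $\Ar$ be the coalgebra with two objects joined by one closed arrow of degree $0$, and let $\iota:\kk\amalg\kk\to\Ar$ be the inclusion of its objects.

\begin{theoremB}
Let $2\le n<\infty$. The following are equivalent.
\begin{enumerate}
\item The ring $\kk$ is von Neumann regular.
\item There is a model structure on $\Coa_n$ for which $\Omega$ is left Quillen and whose weak equivalences are the maps $f$ for which $\Omega f$ is a quasi-equivalence.
\item There is a model structure on $\Coa_n$ for which $\Omega$ is a left Quillen equivalence and $\iota$ is a cofibration.
\end{enumerate}
\end{theoremB}

So over $\mathbb Z$ the prefix `semi' in Theorem A(2) cannot be dropped, and no finite bound on the arity can be imposed in Theorem A(1). The obstruction is a Massey product with values in $\Tor_1^{\kk}(\kk/t,\kk/t)$. We do not know whether, over a ring that is not von Neumann regular, $\Omega$ can be a Quillen equivalence for some model structure on $\Coa_2$ in which $\iota$ is not a cofibration. By Theorem B its weak equivalences could not be those of (2).

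Over $\mathbb Z$ one can keep both coassociativity and all the model category axioms by discarding torsion. Our third result (Theorem \ref{thm:flat} below) is the model-categorical counterpart of the equivalence of relative categories in \cite{HL}. The superscript $\fl$ denotes the flat objects of Definition \ref{def:flat}.

\begin{theoremC}
Let $\kk$ be a Pr\"ufer domain, for example a Dedekind domain. There are Quillen equivalences of combinatorial model categories
\[
\Omega:\Coa_2^{\fl}\rightleftarrows\dgCat^{\fl}:\Ba
\qquad\text{and}\qquad
\dgCat\rightleftarrows\dgCat^{\fl},
\]
and the weak equivalences of $\Coa_2^{\fl}$ are the maps $f$ for which $\Omega f$ is a quasi-equivalence.
\end{theoremC}

Flat simplicial coalgebras over a principal ideal domain are given a model structure in \cite{Stelzer}, with a view to the local homotopy theory of spaces.

\subsection{Outline of the paper}
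Section \ref{sect:coalgebras} defines the categories $\Coa_n$, the bar-cobar adjunction and cell coalgebras. In Section \ref{sect:main} we study resolutions by cell coalgebras, construct the model structures and prove Theorems A and C. Section \ref{sect:obstruction} contains the obstruction and the proof of Theorem B. In Section \ref{sect:nerve} we deduce that the dg nerve factors through the bar construction over any ring.

\subsection{Notation and conventions}
Throughout, $\kk$ is a nonzero commutative ring. It is \emph{von Neumann regular} if $t\in t^2\kk$ for all $t\in\kk$; equivalently, its localizations at maximal ideals are fields. A \emph{Pr\"ufer domain} is a domain whose localizations at maximal ideals are valuation domains. Over a valuation domain, which may be a field, finitely generated torsion-free modules are free.

Gradings are cohomological and elements are homogeneous. We compose from left to right, $A(x,y)\otimes A(y,z)\to A(x,z)$. The category $\dgCat$ carries Tabuada's model structure \cite{Tabuada}, \cite[Proposition 1.3.1.19]{HA}. Its weak equivalences are the quasi-equivalences and all of its objects are fibrant. Its cofibrations are generated by two operations: adjoining an object, and freely adjoining a morphism whose differential is a given cycle. In particular the morphism complexes of a cofibrant dg category are degreewise projective.

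A \emph{left semi-model category} \cite[Definition 2.1]{BW} satisfies the axioms of a model category, with two of them weakened. The factorization into a trivial cofibration and a fibration, and the lifting of trivial cofibrations against fibrations, are required only for maps with cofibrant source. Fibrations are required to be stable under pullback. An adjunction is Quillen if its right adjoint preserves fibrations and trivial fibrations, and Quillen equivalences are defined as usual. A map is \emph{$\cI$-injective} if it has the right lifting property for the maps in $\cI$.

\section{Coalgebras over a ring}\label{sect:coalgebras}

\subsection{Reflexive quivers and curved coalgebras}
We define coalgebras by means of their cobar constructions. This description of curvature goes back to \cite{Pos93}, and it is noted in \cite[Section 3]{HL} that it could serve as the definition.

A \emph{reflexive quiver} $V$ consists of a set of objects, graded $\kk$-modules $V(x,y)$, and elements $e_x\in V(x,x)^0$. Morphisms are given by a map on objects and linear maps of degree $0$ preserving the $e_x$. The forgetful functor from the category $\grCat$ of graded categories to the category $\rQuiv$ of reflexive quivers has a left adjoint $T$. Explicitly, $T(V)$ is the free graded category on $V$ modulo the relations $e_x=1_x$.

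We call the elements of $V$ \emph{letters}, and use the same notation for their images in $T(V)$. For $G\subset V$ and $0\le j\le\infty$ let $G^{[j]}\subset T(V)$ be the span of the finite products of at most $j$ elements of $G$, identities included. We put $F_j=V^{[j]}$.

\begin{defi}\label{def:coalgebra}
Let $2\le n\le\infty$. A \emph{pointed curved coalgebra of arity at most $n$} is a reflexive quiver $V_C$, together with a differential $d$ making $T(V_C)$ into a dg category $\Omega C$, such that $V_C$ is the union of the subquivers $G_0\subset G_1\subset\cdots$ defined by
\[
G_0=\operatorname{span}\{e_x\},\qquad G_{i+1}=\{v\in V_C : dv\in G_i^{[n]}\}.
\]
A morphism $f:C\to D$ is a morphism $V_C\to V_D$ for which $\Omega f=T(f)$ commutes with the differentials. We write $\Coa_n$ for the resulting category and call $\Omega$ the \emph{cobar construction}.
\end{defi}

From now on $n$ is fixed and `coalgebra' means an object of $\Coa_n$. We often write $f$ for $\Omega f$. The coalgebra with one object and $V=\kk e$ is denoted by $\kk$. The coalgebra with one object and $V=0$ is final.

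\begin{rem}\label{rem:dictionary}
Suppose that each $e_x$ generates a free direct summand, and choose a decomposition $V_C=\kk[\Ob C]\oplus\bar C[-1]$. Then $d$ has components $\bar C\to\bar C^{\otimes j}$ of degree $2-j$, the tensor products being taken over the objects. For $j=0,1,2$ these are the curvature, the differential $d_C$ and the reduced comultiplication $\bar\Delta$. The equation $d^2=0$ defines a curved coalgebra if $n=2$ and a curved $A_\infty$-coalgebra if $n=\infty$. A morphism has two components, $\bar C\to\bar D$ and $\bar C\to\kk[\Ob D]$, which form a curved morphism.

Let $\kk$ be a field and $n=2$. Then the condition $V_C=\bigcup G_i$ is conilpotence. Indeed, it clearly forces $\bar\Delta$ to be locally nilpotent. Conversely, let $\bar C_m$ be the coradical filtration, so that $\bar\Delta\bar C_m\subset\bar C_{m-1}\otimes\bar C_{m-1}$, $d_C\bar C_m\subset\bar C_m$ and $d_C^2\bar C_m\subset\bar C_{m-1}$. If $\bar C_{m-1}\subset G_i$, then $d_C\bar C_m\subset G_{i+1}$ and hence $\bar C_m\subset G_{i+2}$. Thus the category $\Coa$ of \cite{HL} is equivalent to the full subcategory of $\Coa_2$ where all $e_x$ are nonzero.
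\end{rem}

\subsection{The bar construction}
As in \cite{LG}, which treats curved coalgebras over a field with strict morphisms, we obtain limits from local presentability.

\begin{prop}\label{prop:presentable}
The category $\Coa_n$ is locally presentable. The functors $C\mapsto V_C$ and $\Omega$ preserve colimits. In particular $\Omega$ has a right adjoint $\Ba:\dgCat\to\Coa_n$.
\end{prop}
\begin{proof}
The categories $\rQuiv$, $\grCat$ and $\dgCat$ are essentially algebraic, hence locally presentable, and their filtered colimits are computed on underlying sets. The forgetful functor $\dgCat\to\grCat$ preserves colimits because it has a right adjoint. This adjoint sends $A$ to the dg category of pairs $(a,b)$ with $|b|=|a|+1$, where
\[
(a,b)(a',b')=(aa',\,ba'+(-1)^{|a|}ab'),\qquad d(a,b)=(b,0).
\]
Let $\mathcal P$ be the category of pairs $(V,d)$ as in Definition \ref{def:coalgebra}, without the condition on the $G_i$. It is the pseudo-pullback of $\rQuiv\to\grCat\leftarrow\dgCat$, so it has colimits, computed componentwise. It is accessible, since accessible categories are closed under pseudo-pullbacks along accessible functors \cite[Theorem 5.1.6]{MP}.

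By induction each $G_i$ is a functor on $\mathcal P$ preserving filtered colimits. The subcategory $\Coa_n$ is the preimage of the isomorphisms under the accessible functor $(V,d)\mapsto(\bigcup G_i\to V)$, so it is accessible by the same theorem. It is closed under colimits in $\mathcal P$, because morphisms preserve the $G_i$ and a colimit of reflexive quivers is spanned by the images of its terms. Hence it is locally presentable, and the adjoint functor theorem applies.
\end{proof}

\begin{rem}
Let $n=2$ and suppose that the identities of $A$ generate free direct summands. Then every coalgebra $C$ admitting a functor $\Omega C\to A$ is split as in Remark \ref{rem:dictionary}. The usual correspondence with twisting cochains therefore identifies $\Ba A$ with the reduced bar construction of \cite{Pos11,HL}. Our proofs use only the adjunction.
\end{rem}

\subsection{Cell coalgebras}
Let $X$ be a coalgebra and $z\in F_n\Omega X(x,x')$ a cycle. We write $X[w]$ for the coalgebra obtained by adding to $V_X(x,x')$ a free summand $\kk w$ with $dw=z$. Extending a morphism $f:X\to Y$ to $X[w]$ amounts to choosing a letter $v\in V_Y(fx,fx')$ with $dv=f(z)$.

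\begin{defi}
A \emph{cell inclusion} is a transfinite composite of maps of the form $X\to X\amalg\kk$ and $X\to X[w]$. The letters $w$ are its \emph{cells}. A \emph{cell coalgebra} is the target of a cell inclusion with empty source. It is \emph{finite} if it has finitely many objects and cells. A \emph{cell subcoalgebra} of it is a subcoalgebra spanned by some of the objects and cells.
\end{defi}

Cell inclusions are stable under pushout, and $\Omega$ takes them to cofibrations. The inclusion of a cell subcoalgebra is a cell inclusion.

\begin{lem}\label{lem:cell}
Let $X$ be a cell coalgebra. Then $\Omega X$ has a basis consisting of the composable words in the cells, and $V_X=F_1\Omega X$. The words can be given weights in $\mathbb N$ so that the differential of a word is a combination of words of smaller weight. Every finite subset of $\Omega X$ lies in $\Omega X_0$ for a finite cell subcoalgebra $X_0$.
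\end{lem}
\begin{proof}
The first statement is clear. Let the weight of a word be the sum of the weights of its cells. Recursively give each cell $w$ a positive weight exceeding that of the finitely many words occurring in $dw$. The last statement follows by induction on the weight.
\end{proof}

Let $\cI$ be a set of representatives for the map $\emptyset\to\kk$ and the maps $X\to X[w]$ with $X$ a finite cell coalgebra. Note that $\iota\in\cI$. Relative $\cI$-cell complexes are cell inclusions. By Lemma \ref{lem:cell} the converse holds when the source is a cell coalgebra.

\section{Koszul duality over a ring}\label{sect:main}

\subsection{Resolutions}
\begin{defi}
A \emph{resolution} of a coalgebra $Y$ is an $\cI$-injective map $p:X\to Y$ whose source is a cell coalgebra.
\end{defi}

The small object argument provides a functorial resolution $QY\to Y$. For a dg functor $q$ defined on $\Omega X$ we write $K_j=F_j\cap\ker q$, the kernel being taken in each morphism complex. The functor will be clear from the context.

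\begin{lem}\label{lem:resolution}
A morphism $p:X\to Y$ from a cell coalgebra is a resolution if and only if it is surjective on objects and satisfies the following condition.
\begin{itemize}
\item[(R)] For every cycle $z\in F_n\Omega X(x,x')$ and every $v\in V_Y(px,px')$ with $dv=p(z)$, there is a letter $w\in V_X(x,x')$ with $dw=z$ and $p(w)=v$.
\end{itemize}
In this case every cycle in $K_n$ is the boundary of an element of $K_1$. Moreover, if $px=px'$, there is a closed letter $x\to x'$ mapping to $e_{px}$, and every such letter is invertible in $H^0\Omega X$.
\end{lem}
\begin{proof}
The first statement spells out the lifting property, using that $z$ lies in a finite cell subcoalgebra. The second is (R) with $v=0$. Taking $z=0$ and $v=e_{px}$ gives closed letters $\theta:x\to x'$ and $\theta':x'\to x$ over the identity. For any such letters, $\theta\theta'-1$ and $\theta'\theta-1$ are cycles in $K_2\subset K_n$, hence boundaries.
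\end{proof}

The next lemma is our main tool. It is the familiar construction of a derivation homotopy on a cell algebra, cf.\ \cite{BaL}, with control on the length of words.

\begin{lem}\label{lem:derivation}
Let $X$ be a cell coalgebra, $E$ a dg $\Omega X$-bimodule, and $E',E''\subset E$ two families of graded submodules. Let $\theta_x\in E(x,x)$ be cycles of degree $0$, and put $[r,\theta]=r\theta_{x'}-\theta_xr$ for $r\in\Omega X(x,x')$. Assume that
\begin{enumerate}
\item[(a)] $F_iE'F_j\subset E''$ whenever $i+j<n$;
\item[(b)] every cycle in $E''$ is the boundary of an element of $E'$;
\item[(c)] $[w,\theta]\in E''$ for every cell $w$.
\end{enumerate}
Then $[r,\theta]$ is a boundary for every cycle $r$.
\end{lem}
\begin{proof}
We construct a derivation $\eta:\Omega X\to E$ of degree $-1$ which takes cells to $E'$ and satisfies
\begin{equation}\label{eq:homotopy}
d\eta+\eta d=[-,\theta].
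\end{equation}
Both sides are derivations, so it is enough to verify this on cells. Suppose that $\eta$ is defined, and \eqref{eq:homotopy} holds, on the subcategory generated by the cells preceding $w$. Put $\zeta=[w,\theta]-\eta(dw)$. Then
\[
d\zeta=[dw,\theta]-d\eta(dw)=\eta(d^2w)=0 .
\]
Since $dw$ is a combination of words in at most $n$ cells, $\eta(dw)\in E''$ by (a). Hence $\zeta\in E''$ by (c), and by (b) we can choose $\eta(w)\in E'$ with $d\eta(w)=\zeta$. This completes the induction, and \eqref{eq:homotopy} gives the result.
\end{proof}

\begin{prop}\label{prop:comparison}
If $f:X\to X'$ is a morphism over $Y$ between two resolutions of $Y$, then $\Omega f$ is a quasi-equivalence.
\end{prop}
\begin{proof}
By lifting there is a morphism $g:X'\to X$ over $Y$. It suffices to treat $gf$ and $fg$, so we may assume that $f$ is an endomorphism of a resolution $p:X\to Y$. Consider the bimodule $E(x,x')=\Omega X(x,fx')$, with right action through $f$. Take $E'=K_1$ and $E''=K_n$, and let $\theta_x:x\to fx$ be a closed letter over the identity. Condition (a) of Lemma \ref{lem:derivation} holds because $f$ preserves each $F_j$, and (b) is in Lemma \ref{lem:resolution}. For (c), note that $w\theta_{x'}-\theta_xf(w)\in K_2$. Thus $\theta$ induces a natural transformation from the identity of $H^*\Omega X$ to $H^*\Omega f$. It is invertible by Lemma \ref{lem:resolution}.
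\end{proof}

\subsection{Resolving a bar construction}
The following result takes the place of the classical bar-cobar resolution. Nothing is assumed about $A$.

\begin{prop}\label{prop:counit}
Let $A$ be a dg category and $X\to\Ba A$ a resolution. Then the adjoint functor $q:\Omega X\to A$ is a quasi-equivalence.
\end{prop}
\begin{proof}
Write $R=\Omega X$. By adjunction $q$ is surjective on objects and has the following property.
\begin{itemize}
\item[(R$'$)] For every cycle $z\in F_nR(x,x')$ and every $a\in A(qx,qx')$ with $da=q(z)$, there is a letter $w\in V_X(x,x')$ with $dw=z$ and $q(w)=a$.
\end{itemize}
Taking $z=0$ shows that $q$ is surjective on cycles. Taking $a=0$ shows that each cycle in $K_n$ bounds an element of $K_1$. Also, a closed letter whose image in $A$ is a boundary is itself a boundary. It therefore suffices to prove that every cycle in $R$ is cohomologous to a letter.

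Fix an object $y$. We first construct chain maps $\lambda_x:R(x,y)\to R(x,y)$, taking values in letters, with $q\lambda_x=q$ and $\lambda_y(1_y)=1_y$. We define them on nonempty words $m$ by induction on the weight. The element $\lambda_x(dm)$ is a closed letter with image $dq(m)$, so (R$'$) provides a letter $\lambda_x(m)$ with differential $\lambda_x(dm)$ and image $q(m)$.

Now consider the dg bimodule
\[
E(x,x')=\Hom_{\kk}\bigl(R(x',y),R(x,y)\bigr),\qquad (r\psi r')(m)=r\,\psi(r'm).
\]
Let $E'$ and $E''$ consist of the maps with values in $K_1$ and $K_n$ respectively, and let $\theta_x=\lambda_x$. Condition (a) of Lemma \ref{lem:derivation} is clear. Condition (c) holds since $w\lambda_{x'}(m)-\lambda_x(wm)\in K_2$. For (b), let $\psi\in E''$ be a cycle of degree $j$. We need $\chi\in E'$ with
\[
d\chi(m)=\psi(m)-(-1)^j\chi(dm)
\]
for all words $m$. If $\chi$ has been defined on words of smaller weight, the right-hand side lies in $K_n$. Its differential is $d\psi(m)-(-1)^j\psi(dm)=0$. So it bounds an element of $K_1$, which we take as $\chi(m)$.

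By Lemma \ref{lem:derivation}, for each cycle $r\in R(x,y)$ the map $r\lambda_y-\lambda_xr$ is null-homotopic. Evaluating it on $1_y$ shows that $r-\lambda_x(r)$ is a boundary.
\end{proof}

\subsection{The cobar construction of a resolution}
\begin{defi}
A coalgebra $Y$ is \emph{tame} if $\Omega$ takes some resolution of $Y$ to a quasi-equivalence.
\end{defi}

By Proposition \ref{prop:comparison} the same then holds for every resolution of $Y$.

\begin{defi}\label{def:flat}
Let $\kk$ be a domain. A reflexive quiver $V$ is \emph{flat} if all the modules $V(x,y)$ and $V(x,x)/\kk e_x$ are torsion-free. A coalgebra $C$ is flat if $V_C$ is, and a graded or dg category is flat if its underlying reflexive quiver is.
\end{defi}

We allow $e_x=0$. Such an object is called \emph{dead} and the others \emph{live}. In $T(V)$ all morphisms to or from a dead object vanish. Over a field every reflexive quiver is flat.

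\begin{lem}\label{lem:finite}
Let $Y$ be a flat coalgebra over a valuation domain. Every finite set of live objects and of letters between them is contained in a subcoalgebra $Y'\subset Y$ such that $Y'$ is a finite cell coalgebra and $\Omega Y'\to\Omega Y$ is injective on morphisms.
\end{lem}
\begin{proof}
For each given letter $v\in G_{i+1}$, write $dv$ as a combination of products of at most $n$ elements of $G_i$, omitting the products that pass through a dead object. Add these elements to the set, and repeat with them. The process stops because $i$ decreases. Let $V'$ be spanned by the resulting letters and the identities of the objects involved. It is finitely generated and flat, so it has a basis containing the $e_x$.

Extend this basis over the fraction field $\kk'$ to one of $V_Y\otimes\kk'$ containing all nonzero $e_x$. The words in the remaining basis elements that avoid the dead objects form a basis of $T(V_Y\otimes\kk')$. Hence $T(V')\to\Omega Y$ is injective. By construction $d$ restricts to $T(V')$ and defines a coalgebra $Y'$ in $\Coa_n$.

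The terms $G_i'$ of the filtration of $Y'$ are direct summands of $V'$. This is true for $i=0$. If it holds for $i$, then $(G_i')^{[n]}$ is a direct summand of the torsion-free $T(V')$. So $V'/G_{i+1}'$ is torsion-free and finitely generated, hence free. A basis adapted to the filtration exhibits $Y'$ as a cell coalgebra.
\end{proof}

\begin{prop}\label{prop:tame}
A coalgebra $Y$ is tame in each of the following cases:
\begin{enumerate}
\item $Y$ is a retract of a cell coalgebra;
\item $n=\infty$;
\item $\kk$ is a Pr\"ufer domain and $Y$ is flat;
\item $\kk$ is von Neumann regular.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The identity of a cell coalgebra is a resolution. If $Y$ is a retract of $Y'$, then $QY\to Y$ is a retract of $QY'\to Y'$.

In the remaining cases let $p:X\to Y$ be a resolution. It is surjective on objects, so we must show that each map $\Omega X(x,x')\to\Omega Y(px,px')$ is a quasi-isomorphism.

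(2) The kernel $K_\infty$ is acyclic by Lemma \ref{lem:resolution}, so it suffices to prove surjectivity. We show by induction on $i$ that $G_i(px,px')\subset p(V_X(x,x'))$ for all $x,x'$. For $i=0$ this is in Lemma \ref{lem:resolution}. Let $v\in G_{i+1}(px,px')$. By induction and surjectivity on objects, $dv=p(\xi)$ for some $\xi\in\Omega X(x,x')$. Then $d\xi$ is a cycle in $K_\infty$, so $d\xi=dw'$ with $w'\in K_1$. Applying (R) to $z=\xi-w'$ lifts $v$.

(3) and (4). Condition (R) says that a map from $V_X(x,x')$ onto a certain kernel is surjective. It is therefore preserved by localization at a maximal ideal, as are cell coalgebras and flatness, and $T$ commutes with localization. Being a quasi-isomorphism is a local property. In both cases we may thus assume that $\kk$ is a valuation domain and $Y$ is flat.

Call an object of $X$ live or dead according to its image. If $x$ is dead, then $1_x\in K_n$ is a boundary. So the morphism complexes to and from $x$ are acyclic, while those to and from $px$ vanish. It remains to consider live objects $x_0,x_1$.

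Let $a\in\Omega Y(px_0,px_1)$ be a cycle. Choose $Y'$ as in Lemma \ref{lem:finite} with $a\in\Omega Y'$, and lift $Y'\to Y$ to $s:Y'\to X$. Let $\theta:x_0\to spx_0$ and $\theta':spx_1\to x_1$ be closed letters over the identities. The cycle $\theta s(a)\theta'$ maps to $a$, which proves surjectivity in cohomology.

Now let $r\in\Omega X(x_0,x_1)$ be a cycle with $p(r)=da$. Choose a finite cell subcoalgebra $X_0$ with $r\in\Omega X_0$. Choose $Y'$ with $a\in\Omega Y'$ containing the images of the live objects of $X_0$ and of the cells between them, and a lift $s:Y'\to X$. Then $p$ takes the morphisms of $\Omega X_0$ between live objects into $\Omega Y'$. Define an $\Omega X_0$-bimodule by
\[
E(x,x')=\begin{cases}\Omega X(x,spx')&\text{if $x'$ is live,}\\ 0&\text{if $x'$ is dead.}\end{cases}
\]
Morphisms between live objects act on the right through $sp$, and all others by zero. This is an action because $p$ kills every composite through a dead object. Let $\theta_x:x\to spx$ be a closed letter over the identity if $x$ is live, and $\theta_x=0$ otherwise. As in Proposition \ref{prop:comparison}, Lemma \ref{lem:derivation} applies with $E'=K_1$ and $E''=K_n$. In particular, for a cell $w$ from a dead object $x$ to a live object $x'$, the element $[w,\theta]=w\theta_{x'}$ lies in $K_2$ because $\Omega Y(px,px')=0$. We conclude that $r\theta_{x_1}$ is cohomologous to $\theta_{x_0}sp(r)=d(\theta_{x_0}s(a))$. Since $\theta_{x_1}$ is invertible in cohomology, $r$ is a boundary.
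\end{proof}

\subsection{Model structure}\label{sect:model}
Call a map of coalgebras a \emph{cofibration} if it is a retract of a relative $\cI$-cell complex. Call $f$ a \emph{weak equivalence} if $\Omega Qf$ is a quasi-equivalence. Weak equivalences satisfy the two-out-of-three property and are closed under retracts. They have two further properties.
\begin{itemize}
\item[(W1)] A map $f$ between tame coalgebras, in particular between cofibrant ones, is a weak equivalence if and only if $\Omega f$ is a quasi-equivalence.
\item[(W2)] Every $\cI$-injective map $f:X\to Y$ is a weak equivalence.
\end{itemize}
The first follows from the definitions and Proposition \ref{prop:tame}(1). For the second, $Qf$ is a morphism between two resolutions of $Y$, so Proposition \ref{prop:comparison} applies.

Let $\kappa=\max(|\kk|,\aleph_0)$, and call a cell coalgebra \emph{small} if it has at most $\kappa$ objects and cells. Let $\cJ$ be a set of representatives for the inclusions of cell subcoalgebras into small cell coalgebras that $\Omega$ takes to quasi-equivalences. A \emph{fibration} is a $\cJ$-injective map. The following argument is that of Smith's theorem \cite{Beke} and its semi-model version \cite{BW}, carried out by counting cells.

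\begin{lem}\label{lem:trivfib}
A map is $\cI$-injective if and only if it is a fibration and a weak equivalence.
\end{lem}
\begin{proof}
One direction follows from (W2), since $\cJ$ consists of cofibrations. Conversely, let $p:X\to Y$ be a fibration and a weak equivalence, and consider a lifting problem from a map $U\to U'$ in $\cI$ to $p$. Lift $U\to X$ to $X'=QX$, and factor $X'\amalg_UU'\to Y$ as a relative $\cI$-cell complex followed by an $\cI$-injective map $Y'\to Y$. Then $X'$ is a cell subcoalgebra of $Y'$, and $\Omega X'\to\Omega Y'$ is a quasi-equivalence by (W1) and (W2).

We construct small cell subcoalgebras $Y_0\subset Y_1\subset\cdots$ of $Y'$, with $Y_0$ containing the image of $U'$. Put $X_i=X'\cap Y_i$. Since $\Omega Y_i$ has at most $\kappa$ elements, Lemma \ref{lem:cell} allows us to choose a small $Y_{i+1}$ such that
\begin{itemize}
\item each object of $Y_i$ is isomorphic in $H^0\Omega Y_{i+1}$ to an object of $X_{i+1}$;
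\item each cycle of $\Omega Y_i$ between objects of $X_i$ is cohomologous in $\Omega Y_{i+1}$ to a cycle of $\Omega X_{i+1}$;
\item each cycle of $\Omega X_i$ that bounds in $\Omega Y_i$ bounds in $\Omega X_{i+1}$.
\end{itemize}
Then $\bigcup X_i\to\bigcup Y_i$ is isomorphic to a map in $\cJ$. The lifting problem factors through it, and so has a solution.
\end{proof}

\begin{prop}\label{prop:model}
\begin{enumerate}
\item These three classes form a combinatorial left semi-model structure on $\Coa_n$.
\item Let $\mathcal C\subset\Coa_n$ be a bicomplete full subcategory of tame objects, which contains $\emptyset$ and contains the target of every cell inclusion with source in $\mathcal C$. Then the three classes restrict to a model structure on $\mathcal C$, whose weak equivalences are the maps $f$ for which $\Omega f$ is a quasi-equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:trivfib} and the small object argument, every map is a cell inclusion and cofibration followed by a trivial fibration, and cofibrations lift against trivial fibrations. Fibrations are stable under pullbacks and retracts.

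Any $f:X\to Y$ also factors as $f=pj$, with $j$ a relative $\cJ$-cell complex and $p$ a fibration. The map $j$ is a cofibration and a cell inclusion. Moreover $\Omega j$ is a trivial cofibration, since $\Omega$ preserves colimits and takes $\cJ$ to trivial cofibrations. If $X$ is cofibrant or lies in $\mathcal C$, the same is true of the target of $j$, and then $j$ is a weak equivalence by (W1). If in addition $f$ is a trivial cofibration, then $p$ is a trivial fibration. So $f$ is a retract of $j$ and lifts against fibrations. This proves the remaining axioms in both cases.
\end{proof}

\begin{rem}
Let $\kk$ be a field. An inclusion $C\subset D$ of coalgebras with no dead objects is a cell inclusion, as one sees from a basis adapted to the filtration $V_C+G_i$ of $V_D$. Conversely, cofibrations are injective and cofibrant objects have no dead objects. By Remark \ref{rem:dictionary}, the cofibrant objects of $\Coa_2$ are thus the pointed curved coalgebras of \cite{HL}. The cofibrations and weak equivalences between them are those of that paper.
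\end{rem}

\subsection{Quillen equivalence}
\begin{theorem}\label{thm:quillen}
For every commutative ring $\kk$ and every $2\le n\le\infty$, the adjunction
\[
\Omega:\Coa_n\rightleftarrows\dgCat:\Ba
\]
is a Quillen equivalence for the left semi-model structure of Proposition \ref{prop:model}. If $n=\infty$ or $\kk$ is von Neumann regular, this is a model structure, and its weak equivalences are the maps $f$ for which $\Omega f$ is a quasi-equivalence.
\end{theorem}
\begin{proof}
The functor $\Omega$ takes $\cI$ to cofibrations and $\cJ$ to trivial cofibrations, so the adjunction is Quillen. Let $X$ be cofibrant and $f:X\to\Ba A$ a morphism. Lift it to $g:X\to Q\Ba A$. By (W2) and (W1), $f$ is a weak equivalence if and only if $\Omega g$ is a quasi-equivalence. The adjoint of $f$ is the composite of $\Omega g$ with the functor $\Omega Q\Ba A\to A$, which is a quasi-equivalence by Proposition \ref{prop:counit}. Hence $f$ is a weak equivalence if and only if its adjoint is.

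In the two special cases all coalgebras are tame by Proposition \ref{prop:tame}, and we apply Proposition \ref{prop:model}(2) with $\mathcal C=\Coa_n$.
\end{proof}

\subsection{Flat coalgebras}
In this subsection $\kk$ is a Pr\"ufer domain, so torsion-free modules are flat. Let $\Coa_n^{\fl}$ and $\dgCat^{\fl}$ be the full subcategories of flat objects.

\begin{lem}\label{lem:reflection}
The subcategories $\Coa_n^{\fl}$ and $\dgCat^{\fl}$ are reflective and locally presentable, and $\Omega\dashv\Ba$ restricts to an adjunction between them.
\end{lem}
\begin{proof}
A reflexive quiver is flat if and only if, for all $s\ne0$ and $s'\notin s\kk$,
\begin{equation}\label{eq:implications}
sv=0\ \Rightarrow\ v=0,\qquad\qquad sv-s'e_x=0\ \Rightarrow\ e_x=0 .
\end{equation}
So flatness passes to subquivers and filtered colimits. A reflexive quiver, or a graded category, has a flat reflection $(-)^{\fl}$. It is the quotient by the smallest subquiver, respectively ideal, $\mathfrak n$ such that \eqref{eq:implications} holds modulo $\mathfrak n$. In a dg category $\{a\in\mathfrak n: da\in\mathfrak n\}$ is another such ideal. Thus $d\mathfrak n\subset\mathfrak n$, and the quotient is also the reflection in $\dgCat$.

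The functor $T$ preserves flatness. This can be checked over a valuation domain, where a flat quiver is a directed union of quivers having a basis that contains the nonzero $e_x$. Hence $T(V^{\fl})=T(V)^{\fl}$. For a coalgebra $C$, the quiver $V_C^{\fl}$ with the differential of $(\Omega C)^{\fl}$ is therefore a coalgebra $C^{\fl}$; the filtration is exhaustive because $V_C\to V_C^{\fl}$ is onto. It is the reflection of $C$, and $\Omega(C^{\fl})=(\Omega C)^{\fl}$.

Both subcategories are reflective and closed under filtered colimits, hence locally presentable \cite[Theorem 1.39]{AR}. Finally, if $A$ is flat, the counit $\Omega\Ba A\to A$ factors through $\Omega((\Ba A)^{\fl})$. So $\Ba A$ is a retract of $(\Ba A)^{\fl}$ and is flat.
\end{proof}

\begin{theorem}\label{thm:flat}
The cofibrations, fibrations and weak equivalences of $\Coa_n$ and $\dgCat$ restrict to combinatorial model structures on $\Coa_n^{\fl}$ and $\dgCat^{\fl}$. The weak equivalences of $\Coa_n^{\fl}$ are the maps $f$ for which $\Omega f$ is a quasi-equivalence. Both $\Omega:\Coa_n^{\fl}\to\dgCat^{\fl}$ and $(-)^{\fl}:\dgCat\to\dgCat^{\fl}$ are left Quillen equivalences.
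\end{theorem}
\begin{proof}
A cell inclusion adds free summands to the quiver, so it preserves flatness. The statements about $\Coa_n^{\fl}$ now follow from Lemma \ref{lem:reflection}, Proposition \ref{prop:tame}(3) and Proposition \ref{prop:model}(2).

Freely adjoining a morphism to a flat dg category $A$ adds direct summands which are tensor products of morphism modules of $A$. The result is flat. It follows that the target of any cofibration with flat source is flat. Both factorizations of a map in $\dgCat^{\fl}$ thus stay in $\dgCat^{\fl}$, which therefore inherits the model structure. The generating cofibrations and trivial cofibrations are maps of flat objects, so both model structures are combinatorial.

The inclusion of $\dgCat^{\fl}$ preserves fibrations and preserves and reflects weak equivalences, and cofibrant dg categories are flat. So it is a right Quillen equivalence. The statement about $\Omega$ follows from Theorem \ref{thm:quillen} by restriction.
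\end{proof}

\section{The obstruction in bounded arity}\label{sect:obstruction}

\subsection{A Massey product}
Let $a,m,b$ be composable cycles of degree $0$ in a dg category. We call the triple $(a,m,b)$ \emph{null} if there are $c,c'$ such that
\[
dc=am,\qquad dc'=mb,\qquad cb-ac'\ \text{is a boundary}.
\]
In other words, the Massey product $\langle a,m,b\rangle$ is defined and contains $0$. As usual, this depends only on the three cohomology classes, is preserved by dg functors, and is reflected by quasi-equivalences.

Suppose that $n$ is finite and that $t\in\kk$ satisfies $t\notin t^2\kk$. Put $\mathfrak a=t\kk$, $M=\kk/\mathfrak a$ and $N=n^2+1$. Let $Y$ be the coalgebra
\[
0\xrightarrow{\ M\ }1\xrightarrow{\ \kk\ }2\xrightarrow{\ \kk\ }\cdots\xrightarrow{\ \kk\ }N-1\xrightarrow{\ M\ }N .
\]
Thus $V_Y(i,i)=\kk e_i$, and $V_Y(i-1,i)$ is the indicated cyclic module in degree $0$, with generator $y_i$. The other components of $V_Y$ vanish and $d=0$. Since $ty_1=ty_N=0$, the triple
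\begin{equation}\label{eq:triple}
(y_1,\ t\,y_2\cdots y_{N-1},\ y_N)
\end{equation}
is null in $\Omega Y$.

\begin{prop}\label{prop:obstruction}
Let $p:X\to Y$ be a morphism in $\Coa_n$ with $\Omega X$ cofibrant. Then no triple $(a,m,b)$ of composable cycles in $\Omega X$ lying over \eqref{eq:triple} is null.
\end{prop}
\begin{proof}
Let $P$ be the complex $\mathfrak a\hookrightarrow\kk$ in degrees $-1$ and $0$. Let $\tilde A$ be the free dg category on the quiver above with both copies of $M$ replaced by $P$, and let $\pi:\tilde A\to\Omega Y$ be the projection. Then $\tilde A$ lies in degrees $\le0$ and $\tilde A(0,N)=P\otimes P$. Every other morphism complex is $0$, $\kk$ or $P$. In each of them $d$ maps the part of degree $-1$ isomorphically onto the kernel of $\pi$ in degree $0$.

We will lift $\Omega p$ to a dg functor $\phi:\Omega X\to\tilde A$. Say that a morphism $x\to x'$ in $\Omega X$ has \emph{width} $px'-px$. Only morphisms over $(0,N)$ have width $N$.

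The modules $\Omega X(x,x')^0$ are projective, so $\Omega p$ lifts linearly through $\pi$ on each of them. Define a graded functor $\phi_0:\Omega X\to\tilde A$ by these lifts on the letters of degree $0$ and width $0$ or $1$, and by zero on all other letters. This respects the $e_x$, since $\pi$ is bijective on endomorphisms. We have $\pi\phi_0=\Omega p$, because $V_Y$ is concentrated in degree $0$ and in widths $0$ and $1$.

If $v$ is a letter of degree $-1$, then $\pi\phi_0(dv)=dp(v)=0$. If also $v$ has width less than $N$, let $\phi(v)$ be the unique element of degree $-1$ with $d\phi(v)=\phi_0(dv)$. On all other letters put $\phi=\phi_0$. This defines a graded functor $\phi$. It agrees with $\phi_0$ on elements of degree $0$, since both kill the letters of positive degree.

We now use the bound on the arity. The functor $\phi_0$ kills the letters of width greater than $1$, hence the elements of $F_n$ of width greater than $n$. As $dv\in F_n$ for every letter $v$, it follows that $\phi$ kills the letters of width greater than $n$. Hence it kills the elements of $F_n$ of width greater than $n^2$.

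To see that $\phi$ is a dg functor we show that the derivation $D=d\phi-\phi d$ vanishes on letters. If $v$ has width $N$, then $\phi(v)=0$ and $\phi(dv)=0$ by the previous paragraph. Suppose that $v$ has smaller width. Then $D(v)=0$ by construction if $|v|=-1$, and for degree reasons if $|v|\ge0$ or $|v|\le-3$. It follows that $D$ vanishes on every word of degree $-1$. Indeed, a nonzero term in its Leibniz expansion has all factors of degree $0$, and so involves $D$ of a letter of degree $-1$. Finally let $|v|=-2$. Then $D(v)=-\phi(dv)$ has degree $-1$, and $d\phi(dv)=D(dv)=0$. Since $d$ is injective in this degree, $D(v)=0$.

Now suppose that $dc=am$ and $dc'=mb$. We have $\phi(m)=t$, while $\phi(a)=\alpha$ and $\phi(b)=\beta$ for some $\alpha,\beta\in1+\mathfrak a$. Injectivity of the differential of $P$ gives $\phi(c)=\alpha t$ and $\phi(c')=t\beta$ in $P^{-1}=\mathfrak a$. Therefore
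\[
\phi(cb-ac')=(\alpha t\beta,\,-\alpha t\beta)\in\mathfrak a\oplus\mathfrak a=(P\otimes P)^{-1}.
\]
The boundaries in this degree lie in $\mathfrak a^2\oplus\mathfrak a^2$, whereas $\alpha t\beta\equiv t\not\equiv0$ modulo $\mathfrak a^2$. So $cb-ac'$ is not a boundary.
\end{proof}

\begin{cor}\label{cor:noresolution}
There is no morphism $p:X\to Y$ in $\Coa_n$ such that $\Omega X$ is cofibrant and $\Omega p$ is a quasi-equivalence.
\end{cor}
\begin{proof}
The objects of $H^0\Omega Y$ are pairwise nonisomorphic, so such a $p$ is surjective on objects. As $\Omega Y$ has zero differential, the triple \eqref{eq:triple} lifts to a triple of cycles in $\Omega X$. The lift is null because $\Omega p$ is a quasi-equivalence. This contradicts Proposition \ref{prop:obstruction}.
\end{proof}

\begin{rem}
The coalgebra $Y$ is split, and its curvature, differential and reduced comultiplication vanish. So the obstruction is caused neither by curvature nor by our admitting nonsplit coalgebras.
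\end{rem}

\subsection{Nonexistence of model structures}
\begin{theorem}\label{thm:sharp}
For $2\le n<\infty$, conditions (1), (2) and (3) of Theorem B are equivalent. In particular, the left semi-model structure of Proposition \ref{prop:model} is a model structure if and only if $\kk$ is von Neumann regular.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:quillen}, (1) implies (2) and (3). Suppose that $\kk$ is not von Neumann regular, and let $t$ and $Y$ be as above. In a model structure as in (2), a cofibrant replacement of $Y$ would contradict Corollary \ref{cor:noresolution}.

Assume that we have a model structure as in (3). For the rest of the proof, all model-categorical terms for coalgebras refer to it. A weak equivalence $X\to\Ba A$ with $X$ cofibrant is adjoint to a quasi-equivalence. Also, a map $f$ between cofibrant objects is a weak equivalence if and only if $\Omega f$ is \cite[Corollary 1.3.16]{Hovey}.

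The coalgebra $\kk$ is cofibrant. Indeed, a cofibrant replacement $X$ of $\Ba\kk$ comes with a quasi-equivalence $\Omega X\to\kk$. This restricts to a morphism $X\to\kk$, and any object of $X$ gives a section. Let $\Lambda_j$ be the cell coalgebra with objects $0,\dots,j$ and closed cells $\ell_i:i-1\to i$ of degree $0$. It is cofibrant because $\iota$ is a cofibration.

Factor the map $\Lambda_N\to Y$, $\ell_i\mapsto y_i$, as a cofibration $\Lambda_N\to X$ followed by a weak equivalence $X\to Y$. Put $m=\ell_2\cdots\ell_{N-1}$. By Proposition \ref{prop:obstruction}, the triple $(\ell_1,tm,\ell_N)$ is not null in $\Omega X$. We will construct a weak equivalence from $X$ to a cofibrant object in which it becomes null.

First we replace $m$ by a letter. Let $S\cong\Lambda_{N-2}$ be the part of $\Lambda_N$ on the objects $1,\dots,N-1$. Adjoin a closed cell $u:1\to N-1$ of degree $0$. The map $S\to S[u]$ is a pushout of $\iota$. Let $\Omega S[u]\to\Omega S$ be the retraction with $u\mapsto m$, and factor its adjoint as a cofibration $S[u]\to S'$ followed by a weak equivalence $S'\to\Ba\Omega S$. Then $\Omega S'\to\Omega S$ is a quasi-equivalence and a retraction. Hence $S\to S'$ is a trivial cofibration, and $u$ is cohomologous to $m$ in $\Omega S'$. Put
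\[
X_1=X\amalg_SS',\qquad Y_1=Y\amalg_SS' .
\]
The maps $X\to X_1$ and $Y\to Y_1$ are trivial cofibrations, so $X\to Y_1$ is a weak equivalence.

Next let $A$ be the dg category in degree $0$ with objects $0,1,2,3$, endomorphism rings $\kk$, and
\[
A(0,1)=M,\qquad A(1,2)=\mathfrak a,\qquad A(2,3)=M,
\]
all other morphism modules being zero. Consider the functor $\Omega\Lambda_3\to A$ taking the three cells to $1$, $t$ and $1$. Factor its adjoint as a cofibration $\Lambda_3\to Z$ followed by a weak equivalence $Z\to\Ba A$. The triple $(1,t,1)$ is null in $A$, and $\Omega Z\to A$ is a quasi-equivalence. So the three cells of $\Lambda_3$ form a null triple in $\Omega Z$.

Define a map of reflexive quivers $A\to V_{Y_1}$ by sending the objects to $0,1,N-1,N$, the generators of the two copies of $M$ to $y_1$ and $y_N$, and $s\in\mathfrak a$ to $su$. For $s\in\mathfrak a$ we have $y_1\cdot su=0$ and $su\cdot y_N=0$ in $\Omega Y_1$. Hence the induced map $A\to\Omega Y_1$ is a dg functor. The composite $V_Z\to\Omega Z\to A\to V_{Y_1}$ is therefore a morphism of coalgebras $Z\to Y_1$. It takes the cells of $\Lambda_3$ to $y_1$, $tu$ and $y_N$.

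Map $\Lambda_3$ to $X_1$ by sending its cells to $\ell_1$, $tu$ and $\ell_N$. We obtain a morphism $X_1\amalg_{\Lambda_3}Z\to Y_1$ with cofibrant source. Factor it as a cofibration followed by a weak equivalence $X_2\to Y_1$. By two-out-of-three, $X\to X_2$ is a weak equivalence between cofibrant objects, so $\Omega X\to\Omega X_2$ is a quasi-equivalence. The triple $(\ell_1,tu,\ell_N)$ is null in $\Omega X_2$, since it is the image of a null triple in $\Omega Z$. As $u$ is cohomologous to $m$, the triple $(\ell_1,tm,\ell_N)$ is null in $\Omega X_2$, and hence in $\Omega X$. This is a contradiction.

The last statement follows because the structure of Proposition \ref{prop:model}, when it is a model structure, satisfies (3).
\end{proof}

\section{The dg nerve}\label{sect:nerve}

Let $\qCat$ denote simplicial sets with the Joyal model structure. The dg nerve $\Ndg:\dgCat\to\qCat$ is right Quillen over any commutative ring \cite[Proposition 1.3.1.20]{HA}. By \cite[Section 4]{HL}, applied over $\mathbb Z$ and followed by extension of scalars, its left adjoint is $\Omega\tilde C_*$, where $\tilde C_*$ is the twisted chain coalgebra.

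In our terms, the objects of $\tilde C_*(K)$ are the vertices of $K$. Each $j$-simplex with $j\ge1$ gives a letter of degree $1-j$ from its first to its last vertex. Degenerate edges are identified with the $e_x$, and the other degenerate simplices with $0$. The differential of a simplex is a signed sum of its inner faces and of the products of complementary front and back faces. Thus $\tilde C_*:\qCat\to\Coa_2$ takes monomorphisms to inclusions of cell subcoalgebras. It preserves colimits by Proposition \ref{prop:presentable}, and so has a right adjoint $\Phi$. The following extends \cite[Theorem B]{HL} to all rings and all dg categories.

\begin{cor}
Over any commutative ring, $\tilde C_*:\qCat\rightleftarrows\Coa_2:\Phi$ is a Quillen adjunction, and there is a natural isomorphism $\Ndg\cong\Phi\circ\Ba$.
\end{cor}
\begin{proof}
The isomorphism holds because both functors are right adjoint to $\Omega\tilde C_*$. The functor $\tilde C_*$ takes cofibrations to cofibrations between cofibrant objects. Since $\Omega\tilde C_*$ is left Quillen, (W1) shows that it takes trivial cofibrations to trivial cofibrations with cofibrant source. Hence $\Phi$ preserves fibrations and trivial fibrations.
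\end{proof}

\end{document}
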